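# Decay of the charge profile below silicate glass surfaces: exact solution for the truncated Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of silicate glass surfaces have reported that the local charge decays with depth like $r^{-2}$ in silica, and exponentially, with a length of about 2.3 Å, in Na-rich glasses. These simulations truncate the Coulomb interaction at $R=10$ Å. We solve exactly the linear response to this interaction of a half-space with dielectric constant $\varepsilon$ and an arbitrary density of mobile ions. The profile decays exponentially at every composition. Without mobile ions its tail is monotonic, with a length fixed by $R$ and $\varepsilon$. With many mobile ions it is a damped oscillation whose decay length tends to $0.22215\,R=2.22$ Å and whose period tends to $0.746\,R$, whatever the material. For $\varepsilon\ge3/2$ the decay length always exceeds $R/6$, and no choice of surface charge and dipole can cancel the slow tail. We also obtain the net charge of the surface region and extend the bound to nonlocal response. The reported 2.3 Å lies within 4% of the limit set by the cutoff, and we give a test that decides whether it is a property of the glass.

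## I. INTRODUCTION

The chemical durability of a silicate glass, and its ability to hold a coating, are controlled by a layer only a few atoms thick. Ion scattering shows that the composition of this layer differs from that of the bulk and depends on how the surface was made [1,2]. How far the perturbation reaches into the glass is hard to measure, and most of the quantitative information comes from molecular dynamics.

Zhang, Ispas, and Kob [3] determined the mean charge per atom, $Q(r)$, as a function of the depth $r$ below melt-formed and fracture surfaces. They described its decay by $r^{-2}$ in silica and by an exponential of length $\approx2.3$ Å in Na$_2$O–3SiO$_2$ (NS3). They later found the same power law in lithium silicate, which they attributed to elasticity, and a faster decay in potassium silicate [4]. Both laws are fits over less than a few nanometers, and neither has been derived.

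These studies use the SHIK potential, in which the Coulomb term is truncated at $R=10$ Å by the Wolf method [4–7]. The truncation is accurate for the bulk structure of silica [8]. Truncations are known, however, to produce layering [9], incomplete screening [10], and spurious polarization at interfaces [11,12]. The last problem also affects short-ranged machine-learned potentials [13].

The closest theory is that of Thakur, Dhattarwal, and Remsing [14]. For a polar liquid with a Gaussian truncation of width $s$, their gradient expansion gives a monotonic decay of length $(s/2)\sqrt{\varepsilon-1}$. In that approach the length diverges for ionic fluids, so it gives no decay law for a glass with mobile sodium.

The aim of this work is to derive the decay law for the interaction that was actually simulated, at any density of mobile ions and without a gradient expansion. We use three established ideas:

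- Continuum dielectric theory can be formulated with the modified interaction [15].
- With short-ranged forces, interfacial profiles decay with the poles of the bulk structure factor [16,17].
- Half-space problems can be solved by Wiener–Hopf factorization [18].

What we add is the location of the poles created by the cutoff, the closed solution at the surface, and the proof that these poles are excited. The work is analytical, and no simulations are reported.

Section II defines the model. Section III derives the results and compares them with Refs. [3,4], and Sec. IV gives our conclusions.

## II. METHODOLOGY

### A. The truncated interaction

We use Gaussian units and the convention $\hat g(k)=\int e^{ikz}g(z)\,dz$. The Wolf potential of Refs. [5,8] is

$$
w(r)=\frac1r-\frac1R+\frac{r-R}{R^2}=\frac{(R-r)^2}{rR^2}\qquad(r<R),
$$

and zero beyond. We neglect the additional smoothing of width 0.2 Å at the cutoff [5].

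A charge density $\rho(z)$ creates the potential $\phi=4\pi\,v*\rho$, where $*$ denotes convolution and

$$
v(z)=\frac12\int_{|z|}^R r\,w(r)\,dr=\frac{(R-|z|)^3}{6R^2}\qquad(|z|<R).
$$

Hence $v''=-\delta+T$, with $T(z)=(R-|z|)/R^2$ on $[-R,R]$. The transform of $v$ is

$$
V(k)=\frac{1-f}{k^2},\qquad f=\hat T=\Big(\frac{\sin x}{x}\Big)^2,\qquad x=\frac{kR}{2}. \tag{1}
$$

The full Coulomb interaction corresponds to $f=0$.

### B. Model of the glass and its surface

The glass fills $z>0$. Its network acquires a polarization $P$, and its mobile ions an excess charge density $\rho_m$:

$$
4\pi P=-\chi\phi',\qquad 4\pi\rho_m=-\kappa^2\phi\qquad(z>0). \tag{2}
$$

Here $\chi=\varepsilon-1>0$, and $\kappa\ge0$ measures the ionic screening. For ideal ions $\kappa^2=4\pi n_{\rm Na}q_{\rm Na}^2/k_BT$, but we treat $\kappa$ as a free parameter. Both $P$ and $\rho_m$ vanish for $z<0$.

The outermost atomic layer is represented by a sheet just outside the medium. It carries a charge $\sigma$ and a dipole moment $\mu$ per unit area, which encode the production history. The total charge density is

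$$
\rho=\sigma\delta-\mu\delta'+\rho_m-P'. \tag{3}
$$

Let $\phi_s$ be the potential of the sheet. Equations (2) are the stationarity conditions of

$$
F=\int_0^\infty\Big[\frac{2\pi P^2}{\chi}+\frac{2\pi\rho_m^2}{\kappa^2}+\rho_m\phi_s+P\phi_s'\Big]dz+\int V\,|\hat\rho_m+ik\hat P|^2dk,
$$

with $\rho_m=0$ if $\kappa=0$. Since $V\ge0$ and $(1+k^2)V$ is bounded, $F$ is continuous, coercive, and strictly convex. There is therefore exactly one solution with square-integrable $P$ and $\rho_m$.

Linear elasticity is already contained in this description. To first order, force balance makes the laterally averaged normal stress independent of $z$, and at a free surface it is zero. The strain is then a local function of $\rho_m$, and eliminating it only changes $\kappa$.

For $z>0$, Eqs. (2) and (3) give $4\pi\rho=\chi\phi''-\kappa^2\phi$, that is,

$$
\rho=K*\rho,\qquad K=(\chi T-\kappa^2v)/\varepsilon . \tag{4}
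$$

The modes $e^{-ikz}$ of this equation are given by the zeros of the entire function

$$
D(k)=\varepsilon(1-\hat K)=1+N(k)V(k),\qquad N=\kappa^2+\chi k^2. \tag{5}
$$

## III. RESULTS AND DISCUSSION

### A. Decay modes

Write $x=a+ib$ and $\nu=\kappa R/2$, so that

$$
D=1+(\chi+\nu^2/x^2)(1-f).
$$

The function $D$ is even, and on the real axis it is real with $D\ge1$. It therefore suffices to consider $a\ge0$ and $b>0$. In every horizontal strip $D=\varepsilon+O(k^{-2})$, so each strip contains finitely many zeros. A zero at height $b$ has the decay length $R/2b$, and we call the largest such length $\xi$.

We need the tabulated root of $\sin x=-x$ [19], known from the Papkovich–Fadle problem of elasticity,

$$
x_1=4.21239+2.25073\,i ,
$$

and the abbreviations

$$
L=\ln(\varepsilon/\chi),\qquad \eta=\min\{L,\;31/\nu^2\}.
$$

**Result 1.** *Let $\varepsilon\ge3/2$ and $\kappa\ge0$. The zeros of $D$ with $a\ge0$ and $b>0$ are as follows.*

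*(a) There is exactly one imaginary zero $ib_0$. It is simple and solves*

$$
\Big(\chi-\frac{\nu^2}{b_0^2}\Big)\Big(\frac{\sinh^2b_0}{b_0^2}-1\Big)=1. \tag{6}
$$

*The height $b_0$ exceeds $\nu/\sqrt\chi$ and increases strictly with $\kappa$. For $\kappa=0$ this zero is strictly the lowest.*

*(b) There is a simple zero $x_*$ with $|x_*-x_1|\le2\eta/3$.*

*(c) Every other zero has $b>2.6$.*

**Derivation of (a).** On the imaginary axis, $D$ equals one minus the left side of Eq. (6), taken at height $b$. This product is nonpositive for $b\le\nu/\sqrt\chi$. For larger $b$ it increases from $0$ to $\infty$ with positive derivative, and it decreases with $\nu$. This gives the statements on $b_0$.

For $\kappa=0$, all zeros satisfy $f=\varepsilon/\chi=f(ib_0)$. Since $f$ is the transform of the even, nonnegative function $T$, we have $|f(a+ib)|<f(ib)$ for $a\neq0$. Every other zero therefore has $b>b_0$.

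**Derivation of (b) and (c).**

*Step 1: logarithmic form.* For $a,b>0$ put $\theta=\arg x$ and $\zeta=\nu^2/x^2$. Define

$$
H=\ln\frac{\sin x}{x},\qquad \Lambda=\ln\frac{\varepsilon+\zeta}{\chi+\zeta}=\int_\chi^\varepsilon\frac{dt}{t+\zeta},
$$

where $H$ is the branch on the upper half-plane that is real on the imaginary axis. Then

$$
D=(\chi+\zeta)\,(e^{\Lambda}-e^{2H}).
$$

From $\sin x=\frac i2e^{-ix}(1-e^{2ix})$ we obtain

$$
-\operatorname{Im}H=\theta+a-\frac\pi2-\gamma,\qquad \gamma=\arg(1-e^{2ix}),\qquad|\gamma|\le\arcsin e^{-2b}. \tag{7}
$$

The partial fractions of $H'=\cot x-1/x$ give

$$
\operatorname{Re}(iH')=\sum_{m\ne0}\frac{b}{|x-m\pi|^2}>0 .
$$

Integration along straight segments shows that $H$ is injective on the upper half-plane (the Noshiro–Warschawski criterion). It also shows that $\operatorname{Im}H<0$ for $a>0$.

The argument of $t+\zeta$ lies in $(-2\theta,0]$ and does not decrease with $t$, so $0\le\operatorname{Im}\Lambda<2\theta$. The zeros of $D$ in the open quadrant are thus the solutions of

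$$
H+i\pi n=\Lambda/2,\qquad n=1,2,\dots \tag{8}
$$

The imaginary part of this equation reads

$$
\pi n=\theta+a-\frac\pi2-\gamma+\frac12\operatorname{Im}\Lambda. \tag{9}
$$

*Step 2: a zero with $b\le\pi$ has $a>b$.* If $a\le\pi/2$, then $a-\pi/2-\gamma=-\arg\sin x\le0$. The right side of Eq. (9) is then less than $2\theta<\pi$, which is impossible.

If $\pi/2<a\le b\le\pi$, then $\gamma\ge0$, and the right side is less than $2\theta+a-\pi/2$. At fixed $b$, the derivative of this expression with respect to $a$ is $1-2b/|x|^2\ge1-1/a>0$. The expression is therefore at most its value at $a=b$, which is $b\le\pi$. This is again impossible.

Wherever $a>b$ we have $\operatorname{Re}\zeta\ge0$, and hence

$$
|\Lambda|\le\min\{L,|x|^2/\nu^2\},\qquad |e^\Lambda|\ge1. \tag{10}
$$

We also note that $L\le\ln3<1.1$.

*Step 3: $n=1$.* Equation (7) and $\sin x_1=-x_1$ give $H(x_1)=-i\pi$. On the disc $B=\{|x-x_1|\le3/4\}$ we have $a>3.46$, $1.5<b<3.01$, and $|x|^2<31$. Thus $|\Lambda|\le\eta$ on $B$. Moreover,

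$$
\operatorname{Re}(iH')=\operatorname{Re}\frac{1+e^{2ix}}{1-e^{2ix}}-\frac b{|x|^2}\ge\tanh b-\frac1{2a}>0.76
$$

on $B$, so that

$$
|H(x)+i\pi|\ge0.76\,|x-x_1|\qquad(x\in B). \tag{11}
$$

On every circle about $x_1$ with radius between $2\eta/3$ and $3/4$, this gives $|H+i\pi|>\eta/2\ge|\Lambda|/2$. By Rouché's theorem, Eq. (8) with $n=1$ has exactly one solution $x_*$ in $B$. It is simple and satisfies (b).

Any solution with $n=1$ and $b\le\pi$ has $|H+i\pi|\le L/2<0.57$. By Eq. (11), $H(B)$ contains the disc of radius $0.57$ about $-i\pi$. Since $H$ is injective, this solution lies in $B$ and equals $x_*$.

*Step 4: $n\ge2$.* Suppose that such a zero has $b\le2.6$. Equation (9), with $\theta<\pi/4$ and $|\Lambda|<1.1$, gives

$$
a>6.51-|\gamma|>4.9 .
$$

By Eq. (10) we have $|\sin x|\ge|x|$, which means

$$
\sinh^2b-b^2\ge a^2-\sin^2a. \tag{12}
$$

It follows that $b>2$, hence $|\gamma|<0.02$, and hence $a>2\pi$. The right side of Eq. (12) is increasing in $a$, so it exceeds $4\pi^2>39.4$. The left side is increasing in $b$ and is below $38.1$ at $b=2.6$. This contradiction proves (c). ∎

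Result 1 fixes the decay length in three regimes.

**Any composition.** By (b),

$$
\xi\ge\frac{R}{4.502+4\eta/3}>\frac R6. \tag{13}
$$

**No mobile ions.** By (a), the slowest mode is monotonic, with

$$
\xi=\frac R{2b_0},\qquad\frac{\sinh b_0}{b_0}=\sqrt{\frac{\varepsilon}{\varepsilon-1}}. \tag{14}
$$

Adding mobile ions steadily shortens the range of this mode.

**Many mobile ions.** If $\kappa R\ge6\sqrt\chi$, then $b_0>3>\operatorname{Im}x_*$, and the slowest mode oscillates. By (b) and (c),

$$
\Big|\frac{R}{2\xi}-\operatorname{Im}x_1\Big|\le\frac{2\eta}3. \tag{15}
$$

For large $\kappa$ at fixed $\chi$, the slowest mode is $x_*$, and Eq. (8) gives

$$
x_*=x_1+\frac{x_1^2}{2\nu^2H'(x_1)}+O(\nu^{-4}).
$$

With $2H'(x_1)=-2(1+\cos x_1)/x_1=-0.332-1.778\,i$, this yields

$$
\xi=0.22215\,R\Big[1-\frac{8.8}{(\kappa R)^2}+O\big((\kappa R)^{-4}\big)\Big]. \tag{16}
$$

The period of the oscillation tends to $\pi R/\operatorname{Re}x_1=0.7458\,R$. Neither limit contains a material parameter.

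### B. Depth profiles and net surface charge

A slow mode matters only if the surface excites it, so we now solve the boundary problem.

The function $\ln(D/\varepsilon)$ is analytic and $O(k^{-2})$ in a strip about the real axis. Its inverse transform $\ell(z)$ is therefore real, even, bounded, and exponentially decaying. Define

$$
D_+(k)=\exp\int_0^\infty\ell(z)e^{ikz}dz,\qquad\text{so that}\qquad D(k)=\varepsilon D_+(k)D_+(-k). \tag{17}
$$

Both $D_+$ and $1/D_+$ are bounded and analytic in a half-plane $\operatorname{Im}k>-q_0$ with $q_0>0$. On horizontal lines in this half-plane, $D_+-1$ is square integrable and tends to zero. We set $\lambda=\kappa/\sqrt\chi$ and $d=D_+(i\lambda)>0$.

**Result 2.** *For all $\varepsilon>1$ and $\kappa\ge0$, the solution of Eqs. (2) and (3) is*

$$
\hat\rho(k)=\frac{A+ik\mu}{D_+(k)},\qquad A=\frac{2\sigma d-\lambda\mu(\varepsilon d^2-1)}{1+\varepsilon d^2}. \tag{18}
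$$

*Let $q>0$ be such that $D$ has no zero on the line $\operatorname{Im}k=-q$. Then for $z>R$,*

$$
\rho(z)=\sum_jC_je^{-ik_jz}+O(e^{-qz}),\qquad C_j=-i\varepsilon\,\frac{(A+ik_j\mu)D_+(-k_j)}{D'(k_j)}. \tag{19}
$$

*The sum runs over the zeros of $D$ with $-q<\operatorname{Im}k_j<0$. A multiple zero contributes a polynomial prefactor instead of a constant.*

*Unless $\sigma=\mu=0$, every oscillatory mode has nonzero amplitude. The monotonic mode is absent for only one ratio $\sigma:\mu$.*

**Derivation.** Let $\psi_+$ and $\psi_-$ be the parts of $\phi/4\pi$ on $z>0$ and $z<0$. The part $\psi_-$ vanishes for $z<-R$. Transforming Eqs. (2) and (3) gives

$$
\hat\rho=g-N\hat\psi_+,\qquad g=\sigma+ik\tilde\mu,\qquad\tilde\mu=\mu+\chi\psi_+(0^+). \tag{20}
$$

Since $V\hat\rho=\hat\psi_++\hat\psi_-$, it follows that $D\hat\rho=g+N\hat\psi_-$. Therefore

$$
\hat\rho(k)\,D_+(k)=\frac{g+N\hat\psi_-}{\varepsilon D_+(-k)}. \tag{21}
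$$

The left side is analytic for $\operatorname{Im}k>0$, and the right side for $\operatorname{Im}k<q_0$. They agree on the real axis and together define an entire function of polynomial growth, which is a polynomial. By Eq. (3), $(\hat\rho-ik\mu)/(1+|k|)$ is square integrable on the real axis. The polynomial is therefore $A+ik\mu$, with $A$ constant.

To find $A$, we use the points $k=\pm i\lambda$, where $N$ vanishes. Equation (20) at $i\lambda$ and Eq. (21) at $-i\lambda$ give

$$
\frac{A-\lambda\mu}{d}=\sigma-\lambda\tilde\mu,\qquad \varepsilon d\,(A+\lambda\mu)=\sigma+\lambda\tilde\mu .
$$

Their sum yields Eq. (18). For $\kappa=0$, letting $k\to i0^+$ in Eq. (20) gives $A=\sigma d$. This agrees with Eq. (18), because then $\varepsilon d^2=D(0)=1$.

Next write $1/D_+=1+\hat\Gamma$. By Eq. (17),

$$
\hat\Gamma=\frac{\varepsilon D_+(-k)}{D(k)}-1
$$

is meromorphic in the lower half-plane. It tends to zero as $|\operatorname{Re}k|\to\infty$ in horizontal strips, and it is square integrable on $\operatorname{Im}k=-q$. Moving the inversion contour to that line expresses $\Gamma(z)$ as a sum of residues plus a remainder $\Gamma_q$, with $e^{qz}\Gamma_q$ square integrable.

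For $z>R$, Eqs. (4) and (18) give $\rho=(AK-\mu K')*\Gamma$. This kernel is bounded and vanishes outside $[-R,R]$. By the Cauchy–Schwarz inequality, the remainder contributes $O(e^{-qz})$. Since $\hat K(k_j)=1$, the residues give Eq. (19).

Finally, $D_+(-k_j)\ne0$, so a pole can be cancelled only by the factor $A+ik_j\mu$. The numbers $A$ and $\mu$ are real, and they vanish together only if $\sigma=\mu=0$. Otherwise this factor can vanish only on the imaginary axis. At the imaginary zero, its vanishing is one nontrivial linear condition on $(\sigma,\mu)$. ∎

Thus the model has no power-law tail at any composition. In addition, $x_*$ is always excited, so the bound (13) holds for the profile of every charged or polar surface.

Equation (18) also gives the net charge of the surface region per unit area. Using $\varepsilon D_+(0)^2=D(0)=1+\kappa^2R^2/12$, we find

$$
\Sigma=\hat\rho(0)=A\sqrt{\frac{\varepsilon}{1+\kappa^2R^2/12}}. \tag{22}
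$$

To take the limit $\kappa\to\infty$, we write Eq. (17) as

$$
\ln d=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{\ln[D(\lambda t)/\varepsilon]}{1+t^2}\,dt .
$$

For real $t\neq0$ we have $1\le D(\lambda t)\le\varepsilon+\chi/t^2$, and $D(\lambda t)$ tends to the upper bound. Dominated convergence gives $d\to1+\sqrt{\chi/\varepsilon}$. Hence $A=-\kappa\mu/\sqrt\varepsilon+o(\kappa)$, and

$$
\Sigma\to-\sqrt{12}\,\mu/R. \tag{23}
$$

With the full Coulomb interaction, the surface region of a conductor is neutral in the absence of an applied field. With the truncated interaction, an oxygen-terminated surface ($\mu>0$) keeps a negative net charge even at infinite $\kappa$.

### C. Nonlocal response and other truncations

Equation (2) ignores the atomic structure, but the bound on the bulk decay length does not need this simplification.

Let $S_{ZZ}(k)$ be the exact charge structure factor per unit volume of the equilibrium melt with the truncated interaction. We define a nonlocal susceptibility $\chi(k)$ by

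$$
\frac{4\pi S_{ZZ}(k)}{k_BT}=\frac{k^2}{1-f+1/\chi(k)}. \tag{24}
$$

This definition involves no approximation. The local model corresponds to $\chi(k)=\chi+\kappa^2/k^2$.

**Result 3.** *Let $0<\eta\le9/8$ be arbitrary, and put $q=(4.502+4\eta/3)/R$. If the bulk charge correlation function is $O(e^{-qr})$, then $|1/\chi(k)|>1-e^{-\eta}$ somewhere on the disc $|x-x_1|\le2\eta/3$.*

**Derivation.** The assumed decay makes $S_{ZZ}$ analytic for $|\operatorname{Im}k|<q$. This strip contains the disc, and Eq. (24) continues $1/\chi(k)$ to it meromorphically.

Suppose that $|1/\chi(k)|\le1-e^{-\eta}$ on the whole disc. Then $\Lambda=\ln[1+1/\chi(k)]$ is analytic there, with $|\Lambda|\le\eta$. By Eq. (11) and Rouché's theorem, $H+i\pi=\Lambda/2$ has a solution in the disc. At that point the denominator of Eq. (24), which equals $e^\Lambda-e^{2H}$, vanishes. So $S_{ZZ}$ has a pole there, a contradiction. ∎

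A melt can therefore decay appreciably faster than the limit (16) only if it screens poorly at $|k|\approx9.6/R$.

For a conductor, $1/\chi(k)\approx\pm k^2/k_s^2$ at small $k$, where $k_s$ is a microscopic wave number. The sign, and with it overscreening, is irrelevant. As an estimate, take for $k_s$ the structure factor peak of silica at 2.9 Å$^{-1}$ [8]. Then $\eta\approx0.13$, and the bulk decay length is at least about 2.1 Å.

Equation (5) holds for any other truncation, with the corresponding $f$. For the Gaussian form $\operatorname{erfc}(r/s)/r$ one has $f=e^{-k^2s^2/4}$, and the zeros are elementary in both limits:

$$
\xi=\frac{s}{2\sqrt{\ln[\varepsilon/(\varepsilon-1)]}}\quad(\kappa=0),\qquad \xi\to\frac{s}{2\sqrt\pi}\quad(\kappa\to\infty). \tag{25}
$$

The first expression reduces at large $\varepsilon$ to the result of Ref. [14]. The second follows from $k^2s^2=\pm8\pi i$ and shows that the length remains finite in an ionic conductor. The mode responsible is invisible to a second-order gradient expansion of $f$.

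### D. Comparison with the simulations

Table I evaluates Eqs. (13) and (14) for $R=10$ Å. We do not know $\varepsilon$ for the SHIK model. Since that model has no electronic polarizability, we list values up to that of real silica, 3.8.

**TABLE I.** Decay lengths in Å.

| $\varepsilon$ | 1.5 | 2 | 3 | 3.8 |
|---|---|---|---|---|
| $\xi$ at $\kappa=0$ | 2.6 | 3.4 | 4.4 | 5.1 |
| Lower bound for all $\kappa$ | 1.67 | 1.84 | 1.98 | 2.03 |
| $\xi$ for $\kappa\to\infty$ | 2.22 | 2.22 | 2.22 | 2.22 |

For NS3 we take $n_{\rm Na}=0.012$ Å$^{-3}$, $q_{\rm Na}=0.55e$, and $T=2000$ K from the conditions of Ref. [3]. The ideal-ion estimate is then $\kappa R\approx20$. For every $\varepsilon$ in the table, Eq. (15) confines $\xi$ to between 2.0 and 2.5 Å, and Eq. (16) gives 2.2 Å. The reported value is $\approx2.3$ Å.

For silica the theory gives a slower decay, as observed. Such a decay can be hard to distinguish from a power law in a short window. For example, take $\varepsilon=2$, so that $\xi=3.35$ Å. Between 2 and 15 Å the function $e^{-r/\xi}$ then stays within a factor 1.7 of a multiple of $r^{-2}$, while $r^{-2}$ itself falls by a factor 56. Linear elasticity cannot supply an algebraic tail in the laterally averaged profile, as explained in Sec. II B.

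This agreement does not prove that the fitted envelopes are the cutoff modes, for three reasons:

- The measured $Q(r)$ also oscillates on the atomic scale and depends on the alkali species [4]. Structural modes therefore contribute in the fitted window, and we have not computed them.
- The amplitudes in Eq. (19) require $\sigma$ and $\mu$, which we have not extracted from the data.
- The simulations measure depth from the nearest atom of a rough surface, whereas our $z$ is a planar coordinate.

The theory does show that any structural mode shorter than the cutoff mode is overtaken by it at sufficient depth.

The two kinds of mode can be separated directly. Once the atomic oscillation is averaged out, a Na-rich profile should retain a component of period about 7.5 Å. Raising the cutoff to 14 Å should increase this period to 10.4 Å and its decay length to 3.1 Å. With Ewald summation the component should disappear. A structural length would be nearly unchanged in both cases.

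## IV. SUMMARY AND CONCLUSIONS

We have derived the decay of the charge profile below a glass surface for the truncated Coulomb interaction used in the simulations of Refs. [3,4]. Within local linear response the solution is exact, and it covers all densities of mobile ions and all values of the surface charge and dipole.

The decay is exponential throughout. In place of a change from a power law to an exponential, mobile ions cause a change from the monotonic mode of Eq. (14) to the oscillatory mode of Eq. (16). The oscillatory mode cannot be cancelled by the surface sheet, and it persists in the bulk for nonlocal response under the condition of Result 3. Its decay length tends to $0.22215\,R$, so a larger cutoff makes this tail longer. The truncation also leaves a net charge on the surface of a conductor, given by Eqs. (22) and (23).

The structural decay length of the glass and nonlinear effects in the frozen network remain outside our treatment. Since the reported 2.3 Å nearly coincides with the length imposed by the cutoff, it should be checked at a second cutoff before it is read as a material constant.
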